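\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathrm R\!\Hom}
\newcommand{\Lotimes}{\overset{\mathrm L}{\otimes}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
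\newcommand{\gld}{\operatorname{gl.dim}}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\dgEnd}{\mathcal{E}\!nd}
\newcommand{\emod}[1]{d\text{-}\!\mod #1}
\newcommand{\eend}{d\text{-}\!\dgEnd}
\newcommand{\Dfd}{D_{\mathrm{fd}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A homological characterization of silted dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $d$-truncated dg endomorphism algebras of $(d+1)$-term silting objects over hereditary abelian categories. Over a perfect field, they are exactly the proper $d$-truncated non-positive dg algebras $B$ such that each indecomposable object of the extended module category ${d\text{-}\operatorname{mod}B}$ has projective or injective dimension at most $d$. The global dimension of such a $B$ is at most $d+2$. If it is smaller, then $B$ is derived equivalent to a hereditary category. If it equals $d+2$ and $B$ is connected, then $B$ comes from a hereditary algebra. This extends the theorems of Happel-Reiten-Smal\o{} and of Buan-Zhou to complexes of any length. We also answer a question of Xie, Yang and Zhang: the complex which a silting complex induces over its ordinary endomorphism algebra is silting for three terms, but need not be for four or more.
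\end{abstract}

\maketitle

\section{Introduction}

Tilted algebras \cite{HR} are defined by means of an auxiliary hereditary algebra, and it is a basic problem to recognize algebras of this kind from their own representations. Happel, Reiten and Smal\o{} \cite{HRS} solved it for hereditary abelian categories. They proved that a finite-dimensional algebra is the endomorphism algebra of a tilting object in such a category if and only if its global dimension is at most two and each indecomposable module has projective or injective dimension at most one. The second condition alone defines the shod algebras \cite{CL,RS}. As an application of their silting theorem \cite{BZ1}, Buan and Zhou \cite{BZ2} proved that, over an algebraically closed field, shod algebras are the endomorphism algebras of 2-term silting complexes over hereditary categories.

For longer complexes, less is known. Happel and Zacharia \cite{HaZ} characterized the algebras derived equivalent to hereditary categories by the finiteness of the strong global dimension, and the value of this invariant was related to the length of tilting complexes in \cite{ALM}. Necessary conditions on the homological dimensions of modules were obtained in \cite{CALP}. For endomorphism algebras of silting complexes over hereditary algebras and categories, the module categories were studied in \cite{ALLT} and closure properties in \cite{DFP}. As far as we know, there has been no recognition theorem for silting complexes with more than two terms.

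Liu and Zhou \cite{LZ} recently proved a silting theorem for $(d+1)$-term silting objects, in which module categories are replaced by the extended module categories of \cite{G,Z}, and endomorphism algebras by truncated dg endomorphism algebras. We show that in this setting the recognition problem has a complete solution.

Let $B$ be a proper $d$-truncated non-positive dg algebra over a field $\k$. Thus $B$ lives in degrees $\leq0$, and its cohomology is finite-dimensional and vanishes in degrees $\leq-d$. Let $\emod{B}$ be the subcategory of $D(B)$ formed by the objects whose cohomology is finite-dimensional and lies in degrees $-d+1,\ldots,0$. For $X\in\emod{B}$, put
\begin{align*}
\pd X&=\sup\{i\mid\Hom_{D(B)}(X,Y[i])\neq0\text{ for some }Y\in\emod{B}\},\\
\id X&=\sup\{i\mid\Hom_{D(B)}(Y,X[i])\neq0\text{ for some }Y\in\emod{B}\}.
\end{align*}
The global dimension $\gld B$ is the supremum of $\pd S$ over the simple $H^0(B)$-modules $S$. We call $B$ \emph{$d$-shod} if each indecomposable $X\in\emod{B}$ satisfies $\pd X\leq d$ or $\id X\leq d$.

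Let $\cH$ be a hereditary abelian category. A silting object $\PP$ of $D^b(\cH)$ is \emph{$(d+1)$-term} if $\Hom(\PP,M[i])=0$ for all $M\in\cH$ and $i\notin[0,d]$. Put
\[\eend(\PP)=\sigma^{\geq-d+1}\sigma^{\leq0}\dgEnd(\PP),\]
where $\dgEnd(\PP)$ is computed in the dg derived category of $\cH$. We call $B$ \emph{$d$-quasi-silted} if it is quasi-isomorphic to $\eend(\PP)$ for such a pair $(\cH,\PP)$. We call it \emph{$d$-silted} if one can take $\cH=\mod A$ for a finite-dimensional hereditary algebra $A$. Our main result is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $B$ be a proper $d$-truncated non-positive dg algebra over a perfect field. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $B$ is $d$-quasi-silted.
\item[(b)] $B$ is $d$-shod.
\item[(c)] There is a split $s$-torsion pair $(\X,\Y)$ in $\emod{B}$ with $\id X\leq d$ for all $X\in\X$ and $\pd Y\leq d$ for all $Y\in\Y$.
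\end{enumerate}
If they hold, then $\gld B\leq d+2$, and we have the following.
\begin{enumerate}
\item $\gld B\leq d+1$ if and only if $(\cH,\PP)$ can be chosen with $\Hom(\PP,\PP[-d])=0$. For such a choice, $B$ is quasi-isomorphic to $\dgEnd(\PP)$, and $\per B\simeq D^b(\cH)$.
\item If $B$ is connected and $\gld B=d+2$, then for every choice of $(\cH,\PP)$ the category $\cH$ is the module category of a finite-dimensional hereditary algebra.
\item If $B$ is connected, then it is $d$-silted if and only if the pair in (c) can be chosen functorially finite.
\end{enumerate}
\end{theorem}

The field has to be perfect only in our proof of (c)$\Rightarrow$(a) for $\gld B=d+2$. For $d=1$, the theorem gives the results of \cite{HRS} and \cite{BZ2} quoted above. For $d>1$, it also says something about ordinary algebras. Over any field, a finite-dimensional algebra is the endomorphism algebra of a $(d+1)$-term tilting complex over a hereditary category if and only if it is $d$-shod of global dimension at most $d+1$; see Corollary~\ref{cor:ordinary}. Letting $d$ grow, one recovers the theorem of \cite{HaZ}.

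The proof has two main steps. The first produces the pair in (c). For $d>1$, the category $\emod{B}$ has no images, and the usual construction of the torsion pair generated by a class of objects is not available. We use direct sum decompositions of mapping cones instead. The second step concerns global dimension $d+2$, where tilting at the pair does not give a hereditary heart in $D(B)$. We write $B$ as a triangular matrix dg algebra and remove the last term from the resolution of its off-diagonal bimodule. This lowers the global dimension and leaves $\emod{B}$ unchanged.

We also determine how far the dg endomorphism algebra can be truncated in the construction of the second silting object of \cite{LZ}. This settles a question from \cite{XYZ}, recalled in the introduction of \cite{LZ}, on passing to the ordinary endomorphism algebra. The answer is positive for three terms and negative for four or more; see Theorem~\ref{thm:XYZ}.

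Section~\ref{sec:pre} collects the facts we need on resolutions and $s$-torsion pairs. The split $s$-torsion pair is constructed in Section~\ref{sec:split}, and the hereditary category in Section~\ref{sec:her}. Section~\ref{sec:main} proves the converse and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:XYZ} treats lower truncations.

\subsection*{Convention}
We fix a field $\k$ and an integer $d\geq1$, and put $\mathbb D=\Hom_\k(-,\k)$. Modules are right modules, and subcategories are full. For subcategories $\X,\Y$ of a triangulated category, $\X*\Y$ consists of the middle terms of triangles $X\to E\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. We often omit the last arrow of a triangle. A dg algebra is \emph{connected} if its cohomology is not a product of two non-zero graded algebras.

Hereditary abelian categories $\cH$ are essentially small and $\k$-linear, with finite-dimensional $\Hom$ and $\Ext^1$ spaces. Each indecomposable object of $D^b(\cH)$ lies in some $\cH[j]$, and $\Hom(\cH[i],\cH[j])=0$ unless $j-i\in\{0,1\}$.

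\section{Preliminaries}\label{sec:pre}

In this section, $\Lambda$ is a proper non-positive dg algebra, not necessarily $d$-truncated. We refer to \cite{Ke} and \cite[Section~2]{LZ} for background.

\subsection{Resolutions and homological dimensions}

The category $\D=\Dfd(\Lambda)$ of dg modules with finite-dimensional total cohomology is Hom-finite and Krull-Schmidt. Its standard $t$-structure is bounded, with heart $\mod H^0(\Lambda)$ and truncations $\sigma^{\leq n},\sigma^{\geq n}$. By a (semi)simple module we mean a (semi)simple object of this heart. For a simple module $S$, let $P_S\in\add\Lambda$ be the object such that $H^0(P_S)$ is the projective cover of $S$. The Nakayama functor $\nu$ satisfies $\mathbb D\Hom(P,X)\cong\Hom(X,\nu P)$ for $P\in\per\Lambda$ and $X\in\D$. Put
\[\ell(X)=\sum_{i}\dim_\k H^i(X).\]
This function is additive on direct sums, and $\ell(E)\leq\ell(X)+\ell(Y)$ for each triangle $X\to E\to Y$.

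Each $X\in\D^{\leq0}$ has a \emph{minimal resolution}, that is, a sequence of triangles
\[\Omega^{r+1}X\to P_r\to\Omega^rX\qquad(r\geq0)\]
in $\D^{\leq0}$, where $\Omega^0X=X$, $P_r\in\add\Lambda$, and $H^0(P_r)\to H^0(\Omega^rX)$ is a projective cover. The octahedral axiom gives triangles
\begin{equation}\label{eq:res}
R_n\to X\to(\Omega^{n+1}X)[n+1],\qquad R_n\in P_0*P_1[1]*\cdots*P_n[n].
\end{equation}
For a semisimple module $N$, the maps $\Hom(\Omega^rX,N)\to\Hom(P_r,N)$ are bijective. Hence
\begin{equation}\label{eq:shift}
\Hom(X,N[r+i])\cong\Hom(\Omega^rX,N[i])\qquad(r,i\geq0).
\end{equation}
If $\Hom(X,S[i])=0$ for all simple $S$ and all $i>n$, it follows that $\Omega^{n+1}X=0$, so $\Omega^nX\in\add\Lambda$ and $X$ is perfect.

We define $\emod{\Lambda}=\D^{\geq-d+1}\cap\D^{\leq0}$, and $\pd$, $\id$, $\gld$ and the $d$-shod property as in the introduction. If $\gld\Lambda<\infty$, then $\D=\per\Lambda$. Consider the subcategories
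\[\cP=\{X\in\D\mid\Hom(X,\D^{\leq-d-1})=0\},\qquad\cI=\{X\in\D\mid\Hom(\D^{\geq2},X)=0\}.\]
They are closed under extensions and direct summands, and $\cP[-1]\subseteq\cP$ and $\cI[1]\subseteq\cI$. Both conditions can be tested on shifts of simple modules. For $X\in\emod{\Lambda}$, we have
\[\pd X\leq d\iff X\in\cP,\qquad\id X\leq d\iff X\in\cI.\]
The duality $\mathbb D(-)[d-1]$ between $\emod{\Lambda}$ and $\emod{\Lambda^{\mathrm{op}}}$ interchanges $\pd$ and $\id$.

\subsection{Extended module categories and \texorpdfstring{$s$}{s}-torsion pairs}

An \emph{$s$-torsion pair} in $\emod{\Lambda}$ is a pair of subcategories $(\X,\Y)$ with $\emod{\Lambda}=\X*\Y$ and $\Hom(\X,\Y)=0=\Hom(\X,\Y[-1])$. It is \emph{split} if each indecomposable object of $\emod{\Lambda}$ lies in $\X$ or in $\Y$. In that case $\Hom(\Y,\X[1])=0$; see \cite[Section~7]{LZ}.

\begin{proposition}[{\cite{AET}, \cite[Section~1]{Z}}]\label{prop:tilt}
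Let $(\X,\Y)$ be an $s$-torsion pair in $\emod{\Lambda}$. Then $\Hom(\X,\Y[i])=0$ for all $i\leq0$. Moreover, $\D^{\leq-d}*\X$ is the aisle of a bounded $t$-structure on $\D$, and $\Y[d]*\X$ consists of the objects whose cohomology for this $t$-structure lies in degrees $-d+1,\ldots,0$.
\end{proposition}

The next statement follows by applying \cite[Proposition~2.1]{LZ} to both algebras.

\begin{proposition}\label{prop:trunc}
Let $p\colon\Gamma\to\Lambda$ be a morphism of proper non-positive dg algebras such that $H^i(p)$ is bijective for $i>-d$. Then restriction gives an equivalence $p_*\colon\emod{\Lambda}\to\emod{\Gamma}$, which is bijective on $\Hom(X,Y[i])$ for $X,Y\in\emod{\Lambda}$ and $i\leq1$.
\end{proposition}

\begin{definition}
A \emph{shod pair} in $\emod{\Lambda}$ is a split $s$-torsion pair $(\X,\Y)$ with $\X\subseteq\cI$ and $\Y\subseteq\cP$.
\end{definition}

\section{Split \texorpdfstring{$s$}{s}-torsion pairs}\label{sec:split}

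Let $\Lambda$ be a proper non-positive dg algebra. We show that $\Lambda$ has a shod pair whenever it is $d$-shod. The arguments proceed by minimal counterexamples, in the spirit of the case $d=1$ in \cite{HRS,CL}. They rest on the following lemma, which is a triangulated form of the exact sequence used in \cite[Lemma~4.1]{HR}.

\begin{lemma}\label{lem:square}
Let $f\colon L\to Z$ be a non-zero morphism between indecomposable objects of $\D$, and let $\cone(f)\cong C'\oplus C''$. Then there are an object $U$ and triangles
\[C'[-1]\to L\to U\to C',\qquad C''[-1]\to U\to Z\to C''\]
with the following property. If $U_1$ and $U_2$ are non-isomorphic indecomposable direct summands of $U$, then
\[\Hom(U_1,Z)\neq0,\qquad\Hom(L,U_2)\neq0,\qquad\ell(U_1)+\ell(U_2)<\ell(L)+\ell(Z).\]
\end{lemma}

\begin{proof}
Choose $K$-projective models of $C'$ and $C''$. We may assume that $Z$ is the mapping cone of a morphism of dg modules $(a',a'')\colon C'[-1]\oplus C''[-1]\to L$, and that $f$ is the inclusion. Then $U=\cone(a')$ and $V=\cone(a'')$ are dg submodules of $Z$ with sum $Z$ and intersection $L$. This gives the two triangles in the statement, and a triangle
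\[L\to U\oplus V\to Z.\]
Since $f$ factors through $V$, the object $V$ is non-zero in $\D$. Therefore $\ell(U)<\ell(L)+\ell(Z)$, which proves the inequality.

The object $U\oplus V$ is a sum of at least three indecomposable objects, so the last triangle does not split. Suppose that the component $U_1\to Z$ is zero. Then the inclusion of $U_1$ in $U\oplus V$ factors through $L$, so $L\to U_1$ is a retraction. It is invertible because $L$ is indecomposable, and hence the triangle splits. This contradiction shows that $\Hom(U_1,Z)\neq0$. Dually, $\Hom(L,U_2)\neq0$.
\end{proof}

\begin{definition}
The \emph{left part} $\cL$ of $\emod{\Lambda}$ consists of the objects $Y\in\emod{\Lambda}$ such that $\Hom(L,Y)=0$ for each indecomposable $L\in\emod{\Lambda}$ with $L\notin\cP$. We write $\cL^c$ for the subcategory of objects of $\emod{\Lambda}$ without non-zero direct summands in $\cL$.
\end{definition}

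Clearly $\cL\subseteq\cP$, and each indecomposable object of $\emod{\Lambda}$ lies in $\cL$ or in $\cL^c$.

\begin{lemma}\label{lem:cone}
Each $C\in\D^{\leq0}$ has a decomposition $C\cong C'\oplus C''$ with $C'\in\cP\cap\emod{\Lambda}$ and $\Hom(C'',\cL)=0$.
\end{lemma}

\begin{proof}
Write $\sigma^{\geq-d+1}C=C'\oplus C_1$, where $C'\in\cP$ and no indecomposable summand of $C_1$ lies in $\cP$. The connecting morphism $\sigma^{\geq-d+1}C\to(\sigma^{\leq-d}C)[1]$ vanishes on $C'$, because its target lies in $\D^{\leq-d-1}$. Hence $C\cong C'\oplus C''$ with $\sigma^{\geq-d+1}C''\cong C_1$. For $Y\in\cL$, we get $\Hom(C'',Y)\cong\Hom(C_1,Y)=0$.
\end{proof}

For $d=1$, the next result is a known description of the left part of a module category; see \cite{ACLST}.

\begin{proposition}\label{prop:left}
The pair $(\cL^c,\cL)$ is a split $s$-torsion pair in $\emod{\Lambda}$.
\end{proposition}

\begin{proof}
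Suppose that $\Hom(\cL^c,\cL)\neq0$. Then there is a pair $(L,Z)$ of indecomposable objects of $\emod{\Lambda}$ such that
\begin{equation}\label{eq:bad}
L\notin\cP,\qquad\Hom(L,Z)\neq0,\qquad\Hom(Z,\cL)\neq0.
\end{equation}
Choose one with $\ell(L)+\ell(Z)$ minimal, and let $f\colon L\to Z$ be non-zero. Decompose $\cone(f)\cong C'\oplus C''$ as in Lemma~\ref{lem:cone}, and let $U$ be given by Lemma~\ref{lem:square}.

We have $U\in L*C'\subseteq\emod{\Lambda}$. Since $L\in C'[-1]*U$ and $C'[-1]\in\cP$, some indecomposable summand $U_1$ of $U$ is not in $\cP$. Since $Z\in U*C''$ and $\Hom(C'',\cL)=0$, some indecomposable summand $U_2$ of $U$ satisfies $\Hom(U_2,\cL)\neq0$. These summands are not isomorphic, as $\Hom(U_1,\cL)=0$. By Lemma~\ref{lem:square}, both $(U_1,Z)$ and $(L,U_2)$ satisfy \eqref{eq:bad}. Minimality gives $\ell(U_1)\geq\ell(L)$ and $\ell(U_2)\geq\ell(Z)$, contradicting the inequality in that lemma. Thus $\Hom(\cL^c,\cL)=0$.

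Now let $L\in\emod{\Lambda}$ be indecomposable and not in $\cP$. Then $L[1]$ is indecomposable and not in $\cP$, so Lemma~\ref{lem:cone} gives $\Hom(L[1],\cL)=0$. Hence $\sigma^{\leq0}(Y[-1])\in\cL$ for each $Y\in\cL$. For $X\in\cL^c$, it follows that
\[\Hom(X,Y[-1])\cong\Hom(X,\sigma^{\leq0}(Y[-1]))=0.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:pair}
The dg algebra $\Lambda$ is $d$-shod if and only if $\emod{\Lambda}$ has a shod pair. In this case, $(\cL^c,\cL)$ is a shod pair.
\end{theorem}

\begin{proof}
The existence of a shod pair clearly implies that $\Lambda$ is $d$-shod. Conversely, let $\Lambda$ be $d$-shod. By Proposition~\ref{prop:left}, we have to prove $\cL^c\subseteq\cI$. Suppose that this fails. Choose $Z\in\cL^c$ with $Z\notin\cI$ and $\ell(Z)$ minimal. Then $Z$ is indecomposable. Next choose a non-zero morphism $f\colon L\to Z$, where $L\in\emod{\Lambda}$ is indecomposable and not in $\cP$, with $\ell(L)$ minimal.

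We claim that $H^0(f)$ is surjective. Suppose that its cokernel $M$ is non-zero, and complete the canonical morphism $Z\to M$ to a triangle $N\to Z\to M$. Then $N\in\emod{\Lambda}$ and $\ell(N)+\ell(M)=\ell(Z)$, and $f$ factors through $N$. Write $N=N_1\oplus N_2$ with $N_1\in\cL^c$ and $N_2\in\cL$. We have $N_1\neq0$, because $\Hom(L,N_2)=0$. Let $Z'$ be the cone of $N_1\to Z$. Since $Z'\in N_2*M$, we have $Z'\in\emod{\Lambda}$ and $\ell(Z')<\ell(Z)$. Since $Z'\in Z*N_1[1]$, Proposition~\ref{prop:left} gives $\Hom(Z',\cL)=0$, so $Z'\in\cL^c$. By the choice of $Z$, both $N_1$ and $Z'$ lie in $\cI$. Then $Z\in N_1*Z'\subseteq\cI$, a contradiction. This proves the claim.

By the claim, $K=\cone(f)[-1]$ lies in $\emod{\Lambda}$. As $\Lambda$ is $d$-shod, we have $K=K'\oplus K''$ with $K'\in\cP$ and $K''\in\cI$. Lemma~\ref{lem:square} gives triangles
\[K'\to L\to U,\qquad K''\to U\to Z\to K''[1].\]
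The first shows that $U\notin\cP$. The second shows that $U\in\emod{\Lambda}$ and $U\notin\cI$. Take indecomposable summands $U_1\notin\cP$ and $U_2\notin\cI$ of $U$. They are not isomorphic, because $\Lambda$ is $d$-shod. By Lemma~\ref{lem:square}, we have $\Hom(L,U_2)\neq0$, so $U_2\in\cL^c$ and therefore $\ell(U_2)\geq\ell(Z)$. We also have $\Hom(U_1,Z)\neq0$, so $\ell(U_1)\geq\ell(L)$. This contradicts the inequality in Lemma~\ref{lem:square}.
\end{proof}

\section{Construction of the hereditary category}\label{sec:her}

We now pass from a shod pair to a hereditary category. In small global dimension this is done by tilting, as in \cite{HRS}.

\begin{proposition}\label{prop:her}
Let $\Lambda$ be a proper non-positive dg algebra with $\gld\Lambda\leq d+1$, and let $(\X,\Y)$ be a shod pair in $\emod{\Lambda}$. Let $\cH$ be the heart of the $t$-structure on $\D=\Dfd(\Lambda)$ with aisle $\D^{\leq0}*\X[-d]$. Then $\cH$ is hereditary, and there is a $(d+1)$-term silting object $\PP$ of $D^b(\cH)$ such that $\dgEnd(\PP)$ is quasi-isomorphic to $\Lambda$.
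\end{proposition}

\begin{proof}
Let $i\geq d+1$. From $\Y\subseteq\cP$ and $\X\subseteq\cI$ we obtain
\[\Hom(\Y,\Y[i])=0=\Hom(\X,\X[i]).\]
The aisle $\D^{\leq-d}*\X$ contains $\X[i-d-1]$, so $\X[i-d]\subseteq\D^{\leq-d-1}*\X[1]$. Since the pair is split and $\Y\subseteq\cP$, this gives $\Hom(\Y,\X[i-d])=0$. Finally, $\X\subseteq\D^{\geq-d+1}$ and $\Y[i+d]\subseteq\D^{\leq-2d-1}$, so $\gld\Lambda\leq d+1$ gives $\Hom(\X,\Y[i+d])=0$. Together, these four equalities show that
\[\Hom(\mathcal E,\mathcal E[i])=0\text{ for all }i\geq d+1,\quad\text{where }\mathcal E=\Y*\X[-d].\]
By Proposition~\ref{prop:tilt}, $\mathcal E$ contains $\cH$ and $\cH[d-1]$. Hence $\Hom_\D(\cH,\cH[n])=0$ for all $n\geq2$.

The realization functor $D^b(\cH)\to\D$ of \cite{BBD} is bijective on $\Hom$ and $\Ext^1$ between objects of $\cH$, and injective on $\Ext^2$. Thus $\cH$ is hereditary, and the functor is an equivalence. It can be constructed on the dg level: the non-positive truncation of the full dg subcategory on $\cH$ is quasi-equivalent to $\cH$, and its inclusion extends to bounded complexes and annihilates the acyclic ones. So the object $\PP$ corresponding to $\Lambda$ has dg endomorphism algebra quasi-isomorphic to $\Lambda$. It is silting because $\D=\per\Lambda$.

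The new aisle lies between $\D^{\leq0}$ and $\D^{\leq d}$. Hence $\cH\subseteq\D^{\geq0}\cap\D^{\leq d}$, which says that $\PP$ is $(d+1)$-term.
\end{proof}

For the rest of this section, $B$ is a proper $d$-truncated non-positive dg algebra with a shod pair $(\X,\Y)$. We first locate the extensions which prevent us from applying Proposition~\ref{prop:her} to $B$.

\begin{lemma}\label{lem:top}
We have $\gld B\leq d+2$. If $T$ and $S$ are simple modules with $\Hom(T,S[d+2])\neq0$, then $P_T\in\X$ and $P_S\in\Y$, and $\RHom_B(P_S,X)=0$ for all $X\in\X$.
\end{lemma}

\begin{proof}
Let $T$ be simple. Since $B\in\emod{B}$, the objects $\Omega T$ and $\Omega^2T$ lie in $\emod{B}$. Let $W$ be an indecomposable summand of $\Omega^2T$ which lies in $\cI$. Then $\Hom(\Omega T,W[1])\cong\Hom(T[-2],W)=0$. So the projection $\Omega^2T\to W$ factors through an object of $\add B$, and $W\in\add B\subseteq\cP$. All other indecomposable summands of $\Omega^2T$ lie in $\Y\subseteq\cP$. Thus $\Omega^2T\in\cP$, and \eqref{eq:shift} gives $\pd T\leq d+2$.

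Suppose that $\Hom(T,S[d+2])\neq0$. Then $\Omega T\notin\cP$, so $\Omega T$ has a non-zero summand in $\X$. The morphism $\Omega T\to P_T$ is injective on cohomology, and hence non-zero on this summand. Therefore $P_T\notin\Y$, that is, $P_T\in\X$. By duality, $I=\nu P_S[d-1]$ lies in $\Y$. For $X\in\X$, we have
\[\mathbb D\Hom(P_S,X[i])\cong\Hom(X,I[-d+1-i]).\]
The right side vanishes for $i\geq-d+1$ by Proposition~\ref{prop:tilt}, and the left side vanishes for $i<-d+1$. So $\RHom_B(P_S,X)=0$. In particular $P_S\notin\X$, and thus $P_S\in\Y$.
\end{proof}

\begin{theorem}\label{thm:cover}
Assume that $\k$ is perfect. After replacing $B$ by a quasi-isomorphic dg algebra, there is a morphism $p\colon\Gamma\to B$ of proper non-positive dg algebras such that
\begin{enumerate}
\item $H^i(p)$ is bijective for $i>-d$,
\item $\gld\Gamma\leq d+1$, and
\item $(p_*\X,p_*\Y)$ is a shod pair in $\emod{\Gamma}$.
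\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\gld B=d+2$. In $D(B)$, write $B\cong P^1\oplus P^2$ with $P^1\in\X$ and $P^2\in\Y$. For $Y\in\Y$, the space $\Hom(P^1,Y[i])$ vanishes for $i\leq0$ by Proposition~\ref{prop:tilt}, and for $i>0$ because $H^i(Y)=0$. Thus
\begin{equation}\label{eq:Y}
\RHom_B(P^1,Y)=0\quad\text{for all }Y\in\Y.
\end{equation}
In particular, $\RHom_B(P^1,P^2)=0$. Take $K$-projective models of $P^1$ and $P^2$, and omit the acyclic corner from $\sigma^{\leq0}\dgEnd_B(P^1\oplus P^2)$. In this way we may assume that
\[B=\begin{pmatrix}B_1&Z\\0&B_2\end{pmatrix},\qquad P^j=e_jB,\]
where $e_1,e_2$ are the diagonal idempotents. We regard $Z$ as a dg module over the proper non-positive dg algebra $E=B_1^{\mathrm{op}}\otimes_\k B_2$.

For dg $B$-modules $U$ and $V$, apply $\RHom_B(U\Lotimes_B-,V)$ to the exact sequence of bimodules $0\to Z\to e_1B\oplus Be_2\to B\to0$. This gives a triangle
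\begin{equation}\label{eq:MV}
\RHom_B(U,V)\to\bigoplus_{j=1,2}\RHom_{B_j}(Ue_j,Ve_j)\to\RHom_E\big(Z,\Hom_\k(Ue_1,Ve_2)\big),
\end{equation}
which is natural in the bimodule $Z$. For a simple $B_1$-module $T$ and a simple $B_2$-module $S$, it yields
\begin{equation}\label{eq:simples}
\Hom_{D(B)}(T,S[i])\cong\Hom_{D(E)}\big(Z,\Hom_\k(T,S)[i-1]\big).
\end{equation}

Since $\k$ is perfect, tensor products of finite-dimensional semisimple algebras are semisimple. So the $E$-modules $\Hom_\k(T,S)$ are semisimple, and each simple $E$-module is a summand of one of them. By \eqref{eq:simples} and Lemma~\ref{lem:top}, the object $M=\Omega^{d+1}Z$, formed over $E$, lies in $\add E$. Thus \eqref{eq:res} gives a triangle
\[M[d]\to\widetilde Z\to Z\to M[d+1],\qquad\widetilde Z\in\add E*\cdots*\add E[d].\]
Represent $\widetilde Z\to Z$ by a morphism of non-positive dg $E$-modules, and let
\[p\colon\Gamma=\begin{pmatrix}B_1&\widetilde Z\\0&B_2\end{pmatrix}\longrightarrow B\]
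be the induced morphism. Then $\Gamma$ is proper and non-positive, and (1) holds because $M[d]\in D(E)^{\leq-d}$. In particular, $\Gamma$ and $B$ have the same simple modules.

Compare the triangles \eqref{eq:MV} for $B$ and for $\Gamma$. The cone of the restriction map
\[\rho_{U,V}\colon\RHom_B(U,V)\to\RHom_\Gamma(p_*U,p_*V)\]
is a shift of $\RHom_E(M,\Hom_\k(Ue_1,Ve_2))$. So $\rho_{U,V}$ is invertible if $Ue_1$ or $Ve_2$ is acyclic. By \eqref{eq:Y}, this applies whenever $U\in\Y$.

We claim that $\rho_{U,V}$ is also invertible whenever $V\in\X$. Let $M'$ be an indecomposable summand of $M$, and let $N$ be the top of $H^0(M')$. Choose $T$ and $S$ such that $N$ is a summand of $\Hom_\k(T,S)$. By \eqref{eq:shift} and \eqref{eq:simples}, we have $\Hom_{D(B)}(T,S[d+2])\neq0$. As a $B_2$-module, $N$ is a sum of copies of $S$. Hence $M'$ is a summand of $B_1\otimes_\k P_S$. Now Lemma~\ref{lem:top} gives
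\[\RHom_E\big(B_1\otimes_\k P_S,\Hom_\k(Ue_1,Ve_2)\big)\cong\Hom_\k\big(Ue_1,\RHom_B(P_S,V)\big)=0,\]
which proves the claim.

For (3), Proposition~\ref{prop:trunc} shows that $(p_*\X,p_*\Y)$ is a split $s$-torsion pair. For $X\in\X$, $Y\in\Y$ and each simple module $S$, the maps $\rho_{S,X}$ and $\rho_{Y,S}$ are invertible. So $\id p_*X\leq d$ and $\pd p_*Y\leq d$.

For (2), let $T$ and $S$ be simple and let $i\geq d+2$. If $Te_1=0$ or $Se_2=0$, then $\rho_{T,S}$ is invertible, and $\Hom_{D(B)}(T,S[i])=0$ by Lemma~\ref{lem:top}. Otherwise \eqref{eq:simples} for $\Gamma$ gives
\[\Hom_{D(\Gamma)}(T,S[i])\cong\Hom_{D(E)}\big(\widetilde Z,\Hom_\k(T,S)[i-1]\big),\]
and this is zero because $i-1>d$.
\end{proof}

\section{Silted dg algebras}\label{sec:main}

We turn to the converse. The point requiring care is that projective and injective dimensions have to be computed over the truncated algebra.

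\begin{proposition}\label{prop:converse}
Let $\cH$ be a hereditary abelian category, and let $\PP$ be a $(d+1)$-term silting object of $D^b(\cH)$. Put $\Gamma=\sigma^{\leq0}\dgEnd(\PP)$ and $B=\eend(\PP)$.
\begin{enumerate}
\item We have $\gld\Gamma\leq d+1$ and $H^i(\Gamma)=0$ for $i<-d$. If $H^{-d}(\Gamma)\neq0$, then $\cH$ has a non-zero projective object.
\item The category $\emod{B}$ has a shod pair. If $\cH=\mod A$ for a finite-dimensional algebra $A$, then it has a functorially finite one.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $D^b(\cH)$ with $\per\Gamma$ and $\PP$ with $\Gamma$, and put $\D=\Dfd(\Gamma)$. The hypothesis on $\PP$ becomes
\begin{equation}\label{eq:window}
\cH\subseteq\D^{\geq0}\cap\D^{\leq d}.
\end{equation}
Let $S$ be simple, and take $X=S$ and $n=d+1$ in \eqref{eq:res}. The perfect object $R_{d+1}$ has cohomology $S$ in degree $0$, and its remaining cohomology lies in degrees $\leq-d-1$. By \eqref{eq:window}, the cohomology of each of its indecomposable summands lies in $d+1$ consecutive degrees. Thus $S$ is a summand of $R_{d+1}$. This proves that $\D=\per\Gamma=D^b(\cH)$.

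For (1), note that by \eqref{eq:window} an indecomposable object with non-zero $H^0$ lies in $\cH[j]$ for some $0\leq j\leq d$. This applies to the simple modules and gives $\gld\Gamma\leq d+1$. It also applies to the summands of $\Gamma$. Write $\Gamma=P'\oplus P''$, where $P'\in\cH[d]$ and the indecomposable summands of $P''$ lie in $\cH[j]$ with $j<d$. Then $P'\in\D^{\geq-d}$ and $P''\in\D^{\geq-d+1}$. The object $P'[-d]$ is projective in $\cH$, since $\Hom(P',\cH[d+1])=0$. This proves (1).

For (2), let $p\colon\Gamma\to B$ be the projection. Let $\X$ (resp. $\Y$) consist of the objects $U\in\emod{B}$ such that each indecomposable summand of $p_*U$ lies in some $\cH[j]$ with $j\geq d$ (resp. $j<d$). By Proposition~\ref{prop:trunc}, $(\X,\Y)$ is a split $s$-torsion pair.

Let $Y\in\Y$. For $S$ simple and $i>d$, the object $S[i]$ lies in some $\cH[j]$ with $j>d$. Hence
\begin{equation}\label{eq:pdG}
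\Hom_{D(\Gamma)}(p_*Y,S[i])=0\quad\text{for all }i>d,
\end{equation}
and the minimal resolution of $p_*Y$ is finite. For $V=p_*Y$ and for $V=P''$, we have $\RHom_\Gamma(P',V)=0$. Indeed, $\Hom(P',V[i])$ vanishes for $i\leq0$ because $P'\in\cH[d]$, and for $i>0$ because $V\in\D^{\leq0}$. By induction on $r$, it follows that $\RHom_\Gamma(P',\Omega^rp_*Y)=0$ and that all terms of the minimal resolution lie in $\add P''$. So $p_*Y\in\thick(P'')$.

Let $p^*=-\Lotimes_\Gamma B$ be the left adjoint of $p_*$. The unit $P''\to p_*p^*P''\cong\sigma^{\geq-d+1}P''$ is invertible, and hence so is the unit at $p_*Y$. Since $p_*$ reflects isomorphisms, the counit $p^*p_*Y\to Y$ is invertible. Adjunction and \eqref{eq:pdG} now give $\pd Y\leq d$ over $B$.

This argument used only that $\D=D^b(\cH)$ and \eqref{eq:window}. The hereditary heart $\cH'=(\mathbb D\cH)[-d]$ of $\Dfd(\Gamma^{\mathrm{op}})$ again satisfies \eqref{eq:window}, and the duality $\mathbb D(-)[d-1]$ sends $\cH[j]$ to $\cH'[2d-1-j]$. Applying the argument to $\Gamma^{\mathrm{op}}$, we obtain $\id X\leq d$ for $X\in\X$. So $(\X,\Y)$ is a shod pair.

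If $\cH=\mod A$, then $(\X,\Y)$ is the pair $(\X(\PP),\Y(\PP))$ of \cite{LZ}, which is functorially finite by \cite[Theorem~4.6]{LZ}.
\end{proof}

The next lemma is well known for categories with a tilting object; see \cite{Ha}. We include a proof in our setting.

\begin{lemma}\label{lem:proj}
In the situation of Proposition~\ref{prop:converse}, suppose that $B$ is connected and that $\cH$ has a non-zero projective object. Then $\cH\simeq\mod A$ for a finite-dimensional hereditary algebra $A$.
\end{lemma}

\begin{proof}
Subobjects of projective objects are projective, so non-zero morphisms between indecomposable projective objects are monomorphisms. Their endomorphism rings are therefore division algebras, and any finite set of non-isomorphic ones can be ordered to form an exceptional sequence. As $K_0(\per\Gamma)$ has finite rank, there are only finitely many of them, say $Q_1,\ldots,Q_n$. Let $Q$ be their sum.

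Each proper subobject of $Q_i$ lies in $\add(Q/Q_i)$. So the image of a right $\add(Q/Q_i)$-approximation of $Q_i$ is its largest proper subobject. Let $S_i$ be the simple quotient. Induction along the exceptional sequence gives $\thick(Q)=\thick(S_1,\ldots,S_n)$. Dually, the indecomposable injective objects have simple socles, which generate the same thick subcategory as the injective objects.

Since $\Gamma$ is proper of finite global dimension, $\nu$ is a Serre functor on $D^b(\cH)$. The indecomposable injective objects are the $\nu Q_i$, and $\Hom(S_i,\nu Q_i)\neq0$ shows that $S_i$ is the socle of $\nu Q_i$. Hence $\thick(Q)=\thick(\nu Q)$, so the left and right orthogonals of $\thick(Q)$ coincide. This subcategory is generated by an exceptional sequence and hence admissible. It is therefore a direct factor of $D^b(\cH)$. As $B$, and hence $\Gamma$, is connected, we get $\thick(Q)=D^b(\cH)$. Thus $Q$ is a tilting object, and $\Hom(Q,-)$ identifies $\cH$ with $\mod\End(Q)$.
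\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:pair} gives (b)$\Leftrightarrow$(c), and Proposition~\ref{prop:converse} gives (a)$\Rightarrow$(c). Assume (c), and let $\Gamma$ be as in Theorem~\ref{thm:cover}. By Proposition~\ref{prop:her}, $\Gamma$ is quasi-isomorphic to $\dgEnd(\PP)$ for a $(d+1)$-term silting object $\PP$ over a hereditary category. As $B$ is quasi-isomorphic to $\sigma^{\geq-d+1}\Gamma$, we obtain (a). The bound $\gld B\leq d+2$ is Lemma~\ref{lem:top}.

For (1), if $\gld B\leq d+1$, apply Proposition~\ref{prop:her} to $B$ itself. Conversely, if $\Hom(\PP,\PP[-d])=0$, then Proposition~\ref{prop:converse}~(1) shows that $\dgEnd(\PP)$ is quasi-isomorphic to $B$ and that $\gld B\leq d+1$.

For (2), we have $\Hom(\PP,\PP[-d])\neq0$ by (1). Now use Proposition~\ref{prop:converse}~(1) and Lemma~\ref{lem:proj}.

For (3), one implication is part of Proposition~\ref{prop:converse}~(2). For the other, let $(\X,\Y)$ be a functorially finite shod pair. By (2), we may assume $\gld B\leq d+1$. Every functorially finite $s$-torsion pair in $\emod{B}$ is induced by a $(d+1)$-term silting object $\QQ$ of $\per B$; see \cite[Section~4]{HuZ}. This means that $\Dfd(B)^{\leq-d}*\X$ is the aisle associated with $\QQ$. So the hereditary heart in Proposition~\ref{prop:her} is equivalent to $\mod\End(\QQ)$.
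\end{proof}

An ordinary algebra is $d$-truncated for every $d$, so we obtain the following.

\begin{corollary}\label{cor:ordinary}
Let $\Lambda$ be a finite-dimensional algebra over a field $\k$.
\begin{enumerate}
\item $\Lambda$ is the endomorphism algebra of a $(d+1)$-term tilting complex over a hereditary abelian category if and only if it is $d$-shod and $\gld\Lambda\leq d+1$.
\item Suppose that $\Lambda$ is not derived equivalent to a hereditary abelian category. Then, for every $d\neq\gld\Lambda-2$, there is an indecomposable $X\in\emod{\Lambda}$ with $\pd X>d$ and $\id X>d$.
\item Suppose that $\k$ is perfect. Then $\Lambda$ is the endomorphism algebra of a $(d+1)$-term silting complex over a hereditary abelian category if and only if $\Lambda\cong H^0(B)$ for a $d$-shod proper $d$-truncated non-positive dg algebra $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (1) follows from Theorem~\ref{thm:pair} and Propositions~\ref{prop:her} and~\ref{prop:converse}, which hold over any field. Together with Lemma~\ref{lem:top}, it gives (2). Assertion (3) follows from Theorem~\ref{thm:main}.
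\end{proof}

Suppose in (2) that $g=\gld\Lambda$ is finite, and let $a$ and $b$ be the lowest and highest degrees in which $X$ has cohomology. Then $\pd X\leq g-a$ and $\id X\leq g+d-1+b$, so $b-a\geq d+3-2g$. Thus $\Lambda$ has indecomposable perfect complexes of unbounded length, as was proved in \cite{HaZ}.

The global dimension $d+2$ occurs for every $d$, even among ordinary algebras.

\begin{example}
Let $n=d+3$, and let $\Lambda$ be the path algebra of $1\to2\to\cdots\to n$ modulo all paths of length two. Then $\gld\Lambda=d+2$. The indecomposable objects of $D^b(\mod\Lambda)$ are the shifts of the complexes $P_j\to P_{j-1}\to\cdots\to P_i$ with $i\leq j$ and non-zero differentials. If $j<n$, such a complex has cohomology at both ends. So those of its shifts which lie in $\emod{\Lambda}$ have projective dimension at most $d-1$. If $j=n$, it resolves $S_i$, and for $0\leq t\leq d-1$ we have
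\[\pd S_i[t]+\id S_i[t]=(n-i+t)+(i+d-2-t)=2d+1.\]
Hence $\Lambda$ is $d$-shod. Over a perfect field it is therefore $d$-silted, although it is not the endomorphism algebra of a $(d+1)$-term tilting complex over a hereditary category.
\end{example}

\section{Lower truncations}\label{sec:XYZ}

Let $A$ be a proper $d$-truncated non-positive dg algebra, and let $\PP\in\add A*\cdots*\add A[d]$ be a silting object of $\per A$. Put $\Gamma=\sigma^{\leq0}\dgEnd_A(\PP)$ and $\widetilde\QQ=\RHom_A(\PP,A[d])\in\per\Gamma$. For $m\geq1$, put
\[B_m=\sigma^{\geq-m+1}\Gamma,\qquad\QQ_m=\widetilde\QQ\Lotimes_\Gamma B_m.\]
The object $\QQ_d$ is silting by \cite[Proposition~4.4]{LZ}. The question from \cite{XYZ} concerns $\QQ_1$, which is a complex over the ordinary algebra $B_1=\End(\PP)$.

\begin{theorem}\label{thm:XYZ}
If $m\geq d-1$, then $\QQ_m$ is silting in $\per B_m$. For each $d\geq3$, there are a finite-dimensional algebra $A$ and a $(d+1)$-term silting complex $\PP$ over $A$ such that $\QQ_m$ is not silting for any $1\leq m\leq d-2$.
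\end{theorem}

\begin{proof}
The first assertion is obtained by keeping track of the degrees in the proof of \cite[Proposition~4.4]{LZ}. As shown there, $\widetilde\QQ$ is silting and lies in $\add\Gamma*\cdots*\add\Gamma[d]$. In particular, $\QQ_m$ generates $\per B_m$. There is a triangle $Z\to\widetilde\QQ\to\QQ_m$ in $D(\Gamma)$ with $Z\in D(\Gamma)^{\leq-m}$. For $i\geq1$, adjunction gives
\[\Hom_{D(B_m)}(\QQ_m,\QQ_m[i])\cong\Hom_{D(\Gamma)}(\widetilde\QQ,\QQ_m[i])\cong\Hom_{D(\Gamma)}(\widetilde\QQ,Z[i+1]).\]
This vanishes, since $m+i+1>d$.

For the second assertion, let $n=d+1$, and let $A$ be the path algebra of $1\to2\to\cdots\to n$ modulo the path of length $d$. The only non-zero positive extension groups between simple modules are $\Ext^1(S_i,S_{i+1})$ and $\Ext^2(S_1,S_n)$. Hence
\[\PP=\bigoplus_{i=1}^nS_i[i-1]\]
is a $(d+1)$-term silting complex, and $\Gamma$ has cohomology only in degrees $0$ and $2-d$. For $1\leq m\leq d-2$, we may therefore identify $B_m$ with the ordinary algebra $B=\End(\PP)$.

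Let $F=\RHom_A(\PP,-)\Lotimes_\Gamma B$, so that $\QQ_m=F(A)[d]$. The objects $E_i=F(S_i[i-1])$ are the indecomposable projective $B$-modules. We have
\[\Hom_B(E_d,E_n)\cong\Ext^1(S_d,S_n)\neq0,\qquad\Hom_B(E_{d-1},E_n)\cong\Ext^2(S_{d-1},S_n)=0,\]
where the last equality uses $d\geq3$. The projective $A$-module $P_1$ lies in $S_d*\cdots*S_1$. So $F(P_1)$ is isomorphic to a complex $E_1\to\cdots\to E_d$ in degrees $0,\ldots,d-1$. The projective module $P_n=S_n$ has image $E_n[-d]$. A non-zero map $E_d\to E_n$ now defines a chain map $F(P_1)\to F(P_n)[1]$. It is not null-homotopic, because $F(P_1)$ has no term in degree $d$. Thus $\Hom(\QQ_m,\QQ_m[1])\neq0$.
\end{proof}

\end{document}
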